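\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\dd}{\, \mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator*{\osc}{osc}

\title{A short proof of the H\"older gradient estimate for fractional $p$-caloric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Giovagnoli, Jesus and Silvestre that fractional $p$-caloric functions have a H\"older continuous spatial gradient when $2<p<2/(1-s)$. Starting from the known Lipschitz bound, we derive the estimate from a single approximate comparison principle for difference quotients.
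\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

Let $s\in(0,1)$ and $p>2$. We study the equation
\begin{equation}\label{eq:main}
\p_tu+(-\Delta_p)^su=0,
\qquad
(-\Delta_p)^su(t,x):=\mathrm{P.V.}\int_{\R^d}\frac{J(u(t,x)-u(t,y))}{|x-y|^{d+sp}}\dd y,
\end{equation}
where $J(a):=|a|^{p-2}a$. It describes steepest descent in $L^2$ for the $W^{s,p}$ energy. For its second order analogue, the parabolic $p$-Laplace equation, the H\"older continuity of the gradient goes back to DiBenedetto and Friedman \cite{DF}.

Stationary solutions with $2\leq p<2/(1-s)$ are Lipschitz by the work of Biswas and Topp \cite{BT} and Biswas and Sen \cite{BS}, and they are $C^{1,\alpha}$ by the work of Giovagnoli, Jesus and Silvestre \cite{GJS1}. Zhang \cite{Z} treats bounded stationary solutions with $p<2$ and $sp>p-1$. For the evolution equation, H\"older estimates can be found in \cite{BLS,L}. Spatial Lipschitz estimates were proved by Jesus, Sobral and Urbano \cite{JSU} and, for $sp>p-1$, independently by Prasad \cite{P}. Giovagnoli, Jesus and Silvestre then obtained the following result, which is \cite[Theorem 1.1]{GJS2}. Our purpose is to prove it by a simpler method. We write
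\[
Q_{r_1,r_2}(t_0,x_0):=(t_0-r_1,t_0]\times B_{r_2}(x_0),
\]
and we omit the center when it is the origin. Weak solutions and tails are defined in Section~\ref{s:preliminaries}.

\begin{theorem}\label{t:main}
Let $s\in(0,1)$ and $2<p<2/(1-s)$. There are $\alpha,C>0$, depending only on $d$, $s$ and $p$, with the following property. Suppose that $u\in C((-2,0];L^{p-1}_{sp}(\R^d))$ is a weak solution of \eqref{eq:main} in $Q_{2,2}$ and that
\[
M:=1+\|u\|_{L^\infty(Q_{2,2})}+\sup_{t\in(-2,0]}\Tail_{p-1,sp}(u(t,\cdot);2)
\]
is finite. Then $u$ is differentiable in $x$ at every point of $Q_{1,1}$, and
\[
|\nabla u(t,x)-\nabla u(\tau,y)|\leq CM\left(M^{(p-2)\alpha}|t-\tau|^\alpha+|x-y|^\alpha\right)
\qquad\text{for }(t,x),(\tau,y)\in Q_{1,1}.
\]
\end{theorem}

The proof in \cite{GJS2} has three stages. A two-phase De Giorgi iteration for a degenerate kernel lowers $\sup|\nabla u|$ until the gradient is nearly constant in measure. An Ishii--Lions argument makes this information pointwise. Coercivity and H\"older estimates for linear nonlocal equations then finish the proof. The equation must also be regularized so that it can be differentiated.

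We need none of these steps. We work with the weak solution itself, and we show that the \emph{oscillation} of $\nabla u$ decays at every scale, whether or not the equation degenerates there. The only regularity result that we quote is the Lipschitz estimate on which \cite{GJS2} also rests. We use the following special case of it.

\begin{theorem}[{\cite[Theorem 1.1]{JSU}}]\label{t:lip}
Let $s\in(0,1)$ and $2<p<2/(1-s)$. Let $u\in C((-1,0];L^{p-1}_{sp}(\R^d))$ be a weak solution of \eqref{eq:main} in $Q_{1,1}$ with
\[
\|u\|_{L^\infty(Q_{1,1})}+\sup_{t\in(-1,0]}\|u(t,\cdot)\|_{L^{p-1}_{sp}(\R^d)}\leq1.
\]
Then $u$ is continuous in $Q_{1/4,1/2}$, and $|u(t,x)-u(t,y)|\leq C(d,s,p)|x-y|$ there.
\end{theorem}

\subsection{Strategy of the proof}

Fix a direction $e$. Let $v_h$ be the difference quotient of $u$ with step $he$, normalized to take values in $[0,1]$. It is $1/h$-Lipschitz, and it solves a linear nonlocal equation whose kernel is symmetric and bounded above, but may vanish. In general this operator cannot be evaluated pointwise on a barrier. Lemma~\ref{l:comparison} says that it does not have to be. When we compare $v_h$ with a barrier of slope $N$ during a time $T$, we may ignore the action of the operator on the barrier, at the price of an error $h+CN\sqrt{T|\log h|}$. The rest of the proof consists of choosing barriers.

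The \textbf{first step} controls the derivative by one difference quotient. We have
\begin{equation}\label{eq:halving}
v_h(t,x)+v_h(t,x+he)=2v_{2h}(t,x).
\end{equation}
So if $v_h$ exceeds the local supremum of $v_{2h}$ at $x$, it lies below that supremum near $x+he$. At distance $h$ the interaction is very strong, and it pulls $v_h(t,x)$ down. As a result, halving the step raises the supremum by at most $h^\gamma$, for some $\gamma>0$. These losses are summable over dyadic steps.

The \textbf{second step} improves the bound for one difference quotient. In a small cylinder of size $T$, either the first step already gives the decay of the oscillation, or $u$ has a definite slope along some segment. In the latter case a barrier of height $a$ pushes $v_h$ away from one end of $[0,1]$. Here $a$ is a power of $T$ and does not depend on $h$. The gain is of order $a$, while the losses are of order $a\sqrt{T|\log h|}$ and $h^\gamma$. Both are negligible when $h$ is a high power of $T$.

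Several ingredients have precedents. The gap term in Lemma~\ref{l:comparison} is the ``good term'' of Caffarelli, Chan and Vasseur \cite{CCV}, which also drives \cite{GJS1,GJS2}. Barriers whose height grows with the mass of a sublevel set were used by Silvestre \cite{S} and, in energy form, in \cite{GJS2}. The idea of finding the nondegenerate part of the kernel by following $u$ along segments is from \cite{GJS1}. Difference quotients were applied to \eqref{eq:main} in \cite{BLS}, and a qualitative comparison of $u$ with its translates appears in \cite{Z}. Our use of \eqref{eq:halving} is a discrete substitute for the concavity of the modulus in the Ishii--Lions method \cite{IL,BT,JSU}. Testing with high powers follows Moser \cite{Mo}, and intrinsic cylinders follow \cite{DF}. What we add is Lemma~\ref{l:comparison} and its combination with \eqref{eq:halving}.

\subsection{Notation}

Throughout the paper,
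\[
\sigma:=2-p(1-s)=sp-(p-2)\in(0,2),\qquad \beta:=\frac\sigma p,\qquad \gamma:=\frac{\sigma}{4(d+p)}.
\]
A constant is \emph{universal} if it depends only on $d$, $s$ and $p$. The letters $c$ and $C$ stand for positive universal constants. We abbreviate $Q_\rho:=Q_{\rho,\rho}$. Gradients are taken in $x$, and a statement about $\nabla u$ refers to all the points $(t,x)$ such that $u(t,\cdot)$ is differentiable at $x$. In particular, $\nabla u(Q)$ is the set of values of $\nabla u$ at such points of $Q$. We omit the variable $t$ when it is fixed.

\section{Preliminaries}\label{s:preliminaries}

\subsection{Weak solutions and tails}

We set
\[
\|w\|_{L^{p-1}_{sp}(\R^d)}^{p-1}:=\int_{\R^d}\frac{|w(y)|^{p-1}}{1+|y|^{d+sp}}\dd y,
\qquad
\Tail_{p-1,sp}(w;R)^{p-1}:=\int_{|y|\geq R}\frac{|w(y)|^{p-1}}{|y|^{d+sp}}\dd y,
\]
and
\[
\A(w,\phi):=\frac12\iint_{\R^d\times\R^d}\frac{J(w(x)-w(y))(\phi(x)-\phi(y))}{|x-y|^{d+sp}}\dd x\dd y.
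\]
A \emph{weak solution} of \eqref{eq:main} in $I\times B$ is a function
\[
u\in C(I;L^2_{\rm loc}(B))\cap L^p_{\rm loc}(I;W^{s,p}_{\rm loc}(B))\cap L^\infty_{\rm loc}(I;L^{p-1}_{sp}(\R^d))
\]
such that
\[
\int u\phi\dd x\bigg|_{t_1}^{t_2}+\int_{t_1}^{t_2}\Big(\A(u,\phi)-\int u\,\p_t\phi\dd x\Big)\dd t=0
\]
whenever $[t_1,t_2]\subset I$, $\mathcal K\subset B$ is compact, and $\phi\in L^p(t_1,t_2;W_0^{s,p}(\mathcal K))\cap H^1(t_1,t_2;L^2(\mathcal K))$. After a cutoff, we will only meet solutions of the following kind.

\begin{definition}
Let $u:(-1,0]\times\R^d\to\R$ be bounded, continuous, and Lipschitz in $x$ uniformly in $t$. Let $f\in L^\infty(Q_{1,R})$ be Lipschitz in $x$. We call $u$ a \emph{Lipschitz solution} in $Q_{1,R}$, with right-hand side $f$, if
\begin{equation}\label{eq:weak}
\frac{\mathrm d}{\mathrm dt}\int u\phi\dd x+\A(u,\phi)=\int f\phi\dd x
\end{equation}
holds in the sense of distributions in $t$, for every Lipschitz function $\phi=\phi(x)$ with compact support in $B_R$.
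\end{definition}

\subsection{Scaling}

Let $\rho,\lambda>0$ and $\tau:=\lambda^{2-p}\rho^\sigma$. If $u$ solves the equation with right-hand side $f$, then
\begin{equation}\label{eq:scaling}
\tilde u(t,x):=\frac{u(\tau t,\rho x)}{\lambda\rho}
\quad\text{solves it with right-hand side}\quad
\tilde f(t,x):=\frac{\tau}{\lambda\rho}f(\tau t,\rho x).
\end{equation}
This multiplies $\nabla u$ by $1/\lambda$ and $\nabla f$ by $\tau/\lambda$.

\section{The linearized equation}\label{s:linearized}

The following hypotheses will be propagated from one scale to the next.

\begin{definition}\label{d:normalized}
Let $R\geq1$. A Lipschitz solution $u$ in $Q_{1,R}$ is \emph{$R$-normalized} if $q:=\nabla u(0,0)$ exists, $r:=1-|q|$ is positive, and
\begin{enumerate}
\item $\diam\nabla u(Q_{1,R})\leq r$;
\item $|\nabla u(t,x)-q|\leq2r(|x|/R)^\beta$ for $t\in(-1,0]$ and $|x|\geq R$;
\item $|\nabla f|\leq rR^{-\sigma}$ in $Q_{1,R}$.
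\end{enumerate}
\end{definition}

In Sections~\ref{s:linearized}--\ref{s:reduce}, $u$ is $R$-normalized with $R\geq16$, and $\Omega:=B_{R/2}$. None of the constants $c,C$ depends on $R$ or $r$. By (1), we have $|\nabla u|\leq1$ in $Q_{1,R}$. If $r<1/4$, then $u$ increases at a rate at least $|q|-r>1/2$ in the direction of $q$. Integrating along the lines parallel to $q$, we find
\begin{equation}\label{eq:sublevel}
r<\tfrac14\quad\Longrightarrow\quad
\big|\{y\in B_\rho(y_0):|u(t,y)-\ell|\leq\theta\}\big|\leq C\theta\rho^{d-1}
\end{equation}
for every ball $B_\rho(y_0)\subset\Omega$ and all $\ell\in\R$, $\theta>0$.

Fix a unit vector $e$ and a number $m$ such that $m\leq e\cdot\nabla u\leq m+r$ in $Q_{1,R}$. For $0<h\leq1$, define
\[
v:=\frac{e\cdot\nabla u-m}{r},
\qquad
v_h(t,x):=\frac1r\left(\frac{u(t,x+he)-u(t,x)}h-m\right).
\]
The function $v_h$ is continuous, and (1) gives
\begin{equation}\label{eq:vh}
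0\leq v_h\leq1,\qquad|\nabla v_h|\leq1/h\qquad\text{in }(-1,0]\times\Omega.
\end{equation}
Replacing $(u,f,m)$ by $(-u,-f,-m-r)$ preserves all the hypotheses and turns $v_h$ into $1-v_h$. We use this \emph{symmetry} to deduce lower bounds from upper bounds.

Consider the kernel
\[
K_h(t;x,y):=\frac{p-1}{|x-y|^{d+sp}}\int_0^1\big|u(t,x)-u(t,y)+\theta rh\,(v_h(t,x)-v_h(t,y))\big|^{p-2}\dd\theta,
\]
which is symmetric in $x$ and $y$. By homogeneity and compactness, $\int_0^1|a+\theta b|^{p-2}\dd\theta$ is comparable to $(|a|+|b|)^{p-2}$. Thus
\begin{equation}\label{eq:K}
K_h(x,y)\quad\text{is comparable to}\quad\frac{\big(|u(x)-u(y)|+rh|v_h(x)-v_h(y)|\big)^{p-2}}{|x-y|^{d+sp}}.
\end{equation}
In particular, $K_h(x,y)\leq C|x-y|^{-d-\sigma}$ for $x,y\in\Omega$. We write
\[
\EE(\phi):=\frac12\iint_{\Omega\times\Omega}(v_h(x)-v_h(y))(\phi(x)-\phi(y))K_h(x,y)\dd x\dd y.
\]

\begin{lemma}[The equation for difference quotients]\label{l:equation}
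There is a function $g_h$, with $|g_h|\leq\eps:=C_0R^{-\sigma}$ and $C_0$ universal, such that
\[
\frac{\mathrm d}{\mathrm dt}\int v_h\phi\dd x+\EE(\phi)=\int g_h\phi\dd x
\]
for every Lipschitz function $\phi$ supported in $\overline B_2$.
\end{lemma}

\begin{proof}
Subtract \eqref{eq:weak} from the same identity for $\phi(\cdot-he)$, and divide by $rh$. Since $J'(a)=(p-1)|a|^{p-2}$, we obtain the stated equation with
\[
g_h(x)=\frac{f(x+he)-f(x)}{rh}-\int_{\R^d\setminus\Omega}(v_h(x)-v_h(y))K_h(x,y)\dd y,\qquad x\in\overline B_2.
\]
By (3), the first term is at most $R^{-\sigma}$ in absolute value. Let $y\notin\Omega$ and $\mu:=(|y|/R)^\beta$. By (1) and (2), $|\nabla u-q|\leq Cr\mu$ in $B_{|y|+1}$. Hence $|v_h(x)-v_h(y)|\leq C\mu$ and $K_h(x,y)\leq C\mu^{p-2}|y|^{-d-\sigma}$. As $\beta(p-1)<\sigma$, the integral is bounded by $CR^{-\sigma}$.
\end{proof}

From now on, $R$ is so large that $\eps\leq1$.

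\section{An approximate comparison principle}\label{s:comparison}

This section contains the only energy estimate of the paper. Given a barrier $\varphi$, we define the \emph{gap}
\[
G(t,x):=\int_{\{y\in\Omega\,:\,v_h(t,y)\leq\varphi(t,y)\}}\big(v_h(t,x)-v_h(t,y)\big)_+K_h(t;x,y)\dd y\geq0.
\]
It measures how strongly the points below the barrier pull $v_h(t,x)$ down.

\begin{lemma}[Approximate comparison]\label{l:comparison}
Let $0<h\leq1/2$, $0\leq N\leq1/h$ and $I=[t_0-T,t_0]\subset(-1,0]$. Let $\varphi$ be a Lipschitz function on $I\times\Omega$ such that
\begin{enumerate}
\item[(a)] $|\varphi(t,x)-\varphi(t,y)|\leq N\min\{|x-y|,1\}$;
\item[(b)] $v_h\leq\varphi$ when $t=t_0-T$, and also when $|x|\geq2$;
\item[(c)] $\p_t\varphi+G\geq\eps$ almost everywhere in $\{v_h>\varphi\}$.
\end{enumerate}
Then
\[
v_h\leq\varphi+h+CN\sqrt{T|\log h|}\qquad\text{in }I\times\Omega.
\]
\end{lemma}

\begin{proof}
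Set $W:=v_h-\varphi$, $n:=3+|\log h|$, $\phi:=W_+^{n-1}$ and $E(t):=\int_\Omega W_+^n\dd x$. The function $W$ is $2/h$-Lipschitz in $x$, and $\phi$ is supported in $\overline B_2$. By Lemma~\ref{l:equation},
\begin{equation}\label{eq:energy}
\frac1nE'=-\EE(\phi)+\int(g_h-\p_t\varphi)\phi\dd x.
\end{equation}
To justify this, mollify $W$ in time. The mollifications are $2/h$-Lipschitz in $x$, are nonpositive for $|x|\geq2$, and converge to $W$ uniformly on compact subintervals. The integrands in $\EE$ are bounded by $C(h)\min\{|x-y|,1\}^2|x-y|^{-d-\sigma}$, so we can pass to the limit by dominated convergence.

Since $K_h$ is symmetric,
\[
\EE(\phi)=\iint_{\{W(x)>W(y)\}}(v_h(x)-v_h(y))(\phi(x)-\phi(y))K_h(x,y)\dd x\dd y,
\]
and $\phi(x)\geq\phi(y)$ in this integral. The pairs with $v_h(x)\geq v_h(y)$ contribute at least $\int G\phi\dd x$, as we see by keeping only those with $W(y)\leq0<W(x)$. For the other pairs, the positive numbers $v_h(y)-v_h(x)$ and $W(x)-W(y)$ add up to $\varphi(y)-\varphi(x)$. By convexity, $\phi(x)-\phi(y)\leq nW_+(x)^{n-2}(W(x)-W(y))$. Hence, for these pairs,
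\[
(v_h(y)-v_h(x))(\phi(x)-\phi(y))\leq nW_+(x)^{n-2}(\varphi(x)-\varphi(y))^2.
\]
By (a) and the upper bound for the kernel, $\int_\Omega(\varphi(x)-\varphi(y))^2K_h(x,y)\dd y\leq CN^2$. Therefore
\[
\EE(\phi)\geq\int G\phi\dd x-CnN^2\int W_+^{n-2}\dd x.
\]
We insert this in \eqref{eq:energy}, and use (c) and H\"older's inequality in $B_2$, to get $E'\leq Cn^2N^2E^{1-2/n}$. Since $E(t_0-T)=0$, it follows that
\[
E(t)^{1/n}\leq CN\sqrt{nT}\qquad\text{for every }t\in I.
\]

Suppose now that $W(t,x)>h$ at some point. Then $W(t,\cdot)\geq W(t,x)/2$ in $B_{h^2/4}(x)$. By the choice of $n$,
\[
E(t)^{1/n}\geq\tfrac12W(t,x)\,|B_{h^2/4}|^{1/n}\geq c\,W(t,x).
\]
As $n\leq C|\log h|$, the lemma follows.
\end{proof}

\section{Reducing the oscillation of the gradient}\label{s:reduce}

The goal of this section is the following result.

\begin{proposition}[Improvement of oscillation]\label{p:decay}
There are universal constants $\delta,\rho_0\in(0,1/2)$ such that every $1$-normalized solution satisfies
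\[
\diam\nabla u(Q_{\rho_0})\leq(1-\delta)r.
\]
\end{proposition}

We first prove three lemmas in the setting of Section~\ref{s:linearized}. Below, $h_0$ is a small universal constant.

\subsection{From difference quotients to derivatives}

\begin{lemma}[Halving the step]\label{l:halving}
If $h\leq h_0$ and $(t_0,x_0)\in Q_{1/2}$, then
\[
v_h(t_0,x_0)\leq\sup_{Q_{h^\gamma}(t_0,x_0)}v_{2h}+h^\gamma.
\]
\end{lemma}

\begin{proof}
Let $k\geq0$ be the supremum in the statement. Put $\rho:=h^\gamma$ and $T:=h^{\sigma/2}<\rho$. On $[t_0-T,t_0]$ we use the barrier
\[
\varphi(t,x):=k+\frac\rho2+\frac{\min\{|x-x_0|,1\}}\rho+\frac{t_0-t}T.
\]
Condition (a) of Lemma~\ref{l:comparison} holds with $N=1/\rho$. Condition (b) holds because $\varphi\geq1$ when $t=t_0-T$ or $|x-x_0|\geq\rho$.

To check (c), suppose that $v_h(t,x)>\varphi(t,x)$. Then $(t,x)\in Q_\rho(t_0,x_0)$ and $v_h(t,x)>k+\rho/2$. By \eqref{eq:halving}, $v_h(t,x+he)<k-\rho/2$. By \eqref{eq:vh}, every $y$ in the ball $B:=B_{\rho h/2}(x+he)$ satisfies
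\[
v_h(t,y)\leq k\leq\varphi(t,y),\qquad v_h(t,x)-v_h(t,y)\geq\rho/2,\qquad|x-y|\leq2h.
\]
Moreover,
\[
|u(t,x)-u(t,y)|+rh|v_h(t,x)-v_h(t,y)|\geq c\rho h
\]
on at least half of $B$. This comes from the second term if $r\geq1/4$, and from the first term and \eqref{eq:sublevel} if $r<1/4$. Now \eqref{eq:K} gives
\[
G(t,x)\geq c\rho\,(\rho h)^{d+p-2}h^{-d-sp}=c\rho^{d+p-1}h^{-\sigma}\geq ch^{-3\sigma/4}.
\]
For $h_0$ small this is at least $h^{-\sigma/2}+1\geq-\p_t\varphi+\eps$, which proves (c). Lemma~\ref{l:comparison} yields
\[
v_h(t_0,x_0)\leq k+\tfrac12h^\gamma+h+Ch^{\sigma/4-\gamma}\sqrt{|\log h|}.
\]
Since $\gamma<1$ and $2\gamma<\sigma/4$, the right-hand side is at most $k+h^\gamma$ when $h_0$ is small.
\end{proof}

\begin{corollary}\label{c:derivative}
Let $C_1:=\sum_{j\geq1}2^{-j\gamma}$. If $h\leq h_0$ and $C_1h^\gamma\leq\rho\leq1/4$, then
\[
\inf_{Q_{2\rho}}v_h-C_1h^\gamma\leq v\leq\sup_{Q_{2\rho}}v_h+C_1h^\gamma\qquad\text{in }Q_\rho.
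\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:halving} with the steps $2^{-j}h,\dots,h/4,h/2$. Both the size of the cylinder and the supremum grow by at most $C_1h^\gamma$ in total. Letting $j\to\infty$ gives the upper bound. The lower bound follows by symmetry.
\end{proof}

\subsection{Controlling the oscillation in time}

\begin{lemma}\label{l:time}
If $H\leq h_0$, $x_0\in B_1$ and $-1<t_1<t_2\leq\min\{t_1+H^3,0\}$, then
\[
|v_H(t_2,x_0)-v_H(t_1,x_0)|\leq1/16.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:vh}, Lemma~\ref{l:comparison} applies to $v_H$ on $[t_1,t_2]$, with $N=1/H$ and
\[
\varphi(t,x):=v_H(t_1,x_0)+H^{-1}\min\{|x-x_0|,1\}+\eps(t-t_1).
\]
It gives $v_H(t_2,x_0)-v_H(t_1,x_0)\leq H^3+H+C\sqrt{H|\log H|}$, which is at most $1/16$ if $h_0$ is small. The opposite inequality follows by symmetry.
\end{proof}

\subsection{A lower bound for the gap}

Let $k_*$ be the point of $[0,1]$ at which $k\mapsto|m+rk|$ is smallest. It is the value of $v$ that corresponds to the flattest admissible slope of $u$ in the direction $e$. The symmetry replaces $k_*$ by $1-k_*$.

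\begin{lemma}\label{l:gap}
There is a universal $\kappa\in(0,1)$ with the following property. Let $H\leq1/4$ and $h=H/n$, where $n\geq1/\kappa$ is an integer. Suppose that, for some $t\in(-1,0]$ and $x_1\in B_{1/4}$,
\[
v_H(t,\cdot)\leq k_*-1/8\qquad\text{in }B:=B_{H/16}(x_1).
\]
Then
\[
\int_{B_1}\big(1-\kappa-v_h(t,y)\big)_+K_h(t;x,y)\dd y\geq\kappa H^{d+p-2}\qquad\text{for every }x\in B_1.
\]
\end{lemma}

\begin{proof}
Let $B':=B_{2H}(x_1)\subset B_1$ and $V:=\{y\in B':|u(y)-u(x)|>c_1H\}$. The small universal constant $c_1$ is fixed below, and we take $\kappa\leq c_1$. We claim that
\begin{equation}\label{eq:mass}
\int_V(1-v_h)\dd y\geq|B|/16.
\end{equation}
For $y\in B$, write $y_j:=y+jhe$. Then $y_0,\dots,y_n\in B'$, and a telescoping sum gives
\begin{equation}\label{eq:average}
\frac1n\sum_{j=0}^{n-1}\big(k_*-v_h(y_j)\big)=k_*-v_H(y)\geq\frac18.
\end{equation}

Suppose first that $r<1/4$. Integrating \eqref{eq:average} over $B$, and using $k_*\leq1$ and $v_h\leq1$, we get $\int_{B'}(1-v_h)\dd y\geq|B|/8$. By \eqref{eq:sublevel}, $|B'\setminus V|\leq Cc_1H^d$. This proves \eqref{eq:mass} if $c_1$ is small.

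Suppose now that $r\geq1/4$. Since $v_H\geq0$, we have $k_*>0$, and so $m+rk_*\leq0$ by the definition of $k_*$. Fix $y\in B$. If some of the points $y_0,\dots,y_{n-1}$ lie outside $V$, let $y_i$ be the first and $y_{i'}$ the last of them. Then
\[
rh\sum_{j=i}^{i'}\big(k_*-v_h(y_j)\big)\leq-h\sum_{j=i}^{i'}\big(m+rv_h(y_j)\big)=u(y_i)-u(y_{i'+1})\leq2c_1H+h\leq3c_1H.
\]
So the indices $i,\dots,i'$ contribute at most $12c_1\leq1/16$ to the left-hand side of \eqref{eq:average}. All the other points lie in $V$. Whether or not such indices exist, we obtain
\[
\frac1n\sum_{0\leq j<n,\ y_j\in V}\big(1-v_h(y_j)\big)\geq\frac1{16}.
\]
Integrating over $y\in B$ proves \eqref{eq:mass} in this case too.

For $\kappa$ small, \eqref{eq:mass} implies $\int_V(1-\kappa-v_h)_+\dd y\geq|B|/16-\kappa|B'|\geq|B|/32$. By \eqref{eq:K}, $K_h(x,y)\geq cH^{p-2}$ for $y\in V$. The integral in the statement is therefore at least $cH^{d+p-2}$, with $c$ independent of $\kappa$. It remains to take $\kappa\leq c$.
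\end{proof}

\subsection{Conclusion of the proof of Proposition~\ref{p:decay}}

\begin{proof}[Proof of Proposition~\ref{p:decay}]
We will choose a small universal $T>0$, and after that a large universal $R$. The number $T$ determines
\[
H:=T^{2/\gamma},\qquad a:=\kappa H^{d+p+1},\qquad h:=H/\lceil a^{-2/\gamma}\rceil,\qquad\rho:=H^3/4.
\]
Note that $H^\gamma=T^2$, $h\leq h^\gamma\leq a^2$ and $|\log h|\leq C|\log T|$. For $T$ small, the conditions on $H$, $h$ and $\rho$ in Corollary~\ref{c:derivative} and Lemmas~\ref{l:time} and~\ref{l:gap} hold.

Replace $u$ by $Ru(R^{-\sigma}t,x/R)$, which is $R$-normalized by \eqref{eq:scaling}. It suffices to prove that, for every direction $e$,
\begin{equation}\label{eq:goal}
\osc_{Q_\rho}v\leq1-a/8.
\end{equation}
Indeed, the diameter of a set is the supremum of its widths, so the proposition then holds with $\delta=a/8$ and $\rho_0=\rho R^{-2}$.

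If $|v_H-k_*|\leq1/4$ throughout $Q_{2T}$, then Corollary~\ref{c:derivative} gives $\osc_{Q_T}v\leq1/2+2C_1T^2\leq3/4$, and \eqref{eq:goal} holds.

Otherwise, by symmetry, we may assume that $v_H(t_1,x_1)<k_*-1/4$ at some point of $Q_{2T}$. By Lemma~\ref{l:time} and \eqref{eq:vh},
\begin{equation}\label{eq:low}
v_H\leq k_*-1/8\qquad\text{in }[t_1-H^3,t_1]\times B_{H/16}(x_1).
\end{equation}
Let $b(t)$ equal $0$ for $t\leq t_1-H^3$, equal $a$ for $t\geq t_1$, and be affine in between. On $[-3T,0]$ we compare $v_h$ with
\[
\varphi(t,x):=1-b(t)(1-|x|)_++\eps(t+3T).
\]
Condition (a) of Lemma~\ref{l:comparison} holds with $N=a$. Condition (b) holds because $\varphi\geq1$ when $t=-3T$ or $|x|\geq1$. At times outside $[t_1-H^3,t_1]$ we have $\p_t\varphi=\eps$, so (c) holds there. Let $t\in(t_1-H^3,t_1)$ and $v_h(t,x)>\varphi(t,x)$. Then $x\in B_1$. Since $\varphi\geq1-\kappa$ everywhere, \eqref{eq:low} and Lemma~\ref{l:gap} give
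\[
G(t,x)\geq\int_{B_1}\big(1-\kappa-v_h(t,y)\big)_+K_h(t;x,y)\dd y\geq\kappa H^{d+p-2}=b'(t)\geq\eps-\p_t\varphi(t,x).
\]
Thus (c) holds at these times as well.

In $Q_{2\rho}$ we have $b(t)\geq a/2$ and $|x|\leq1/2$, so $\varphi\leq1-a/4+\eps$. We apply Lemma~\ref{l:comparison} and then Corollary~\ref{c:derivative}, and obtain
\[
0\leq v\leq1-\frac a4+\eps+Ca\left(a+\sqrt{T|\log T|}\right)\qquad\text{in }Q_\rho.
\]
Here $C$ depends on neither $T$ nor $R$. Fix $T$ so small that the last term is at most $a/16$. Then fix $R$ so large that $\eps=C_0R^{-\sigma}\leq a/16$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We first iterate Proposition~\ref{p:decay} in cylinders adapted to the size of the gradient.

\begin{lemma}\label{l:iteration}
There is a universal $\alpha\in(0,1)$ with the following property. Let $w$ be a Lipschitz solution in $Q_1$ with $|\nabla w|\leq1/2$ in $(-1,0]\times\R^d$ and $|\nabla f|\leq1$ in $Q_1$. If $q_0:=\nabla w(0,0)$ exists, then
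\[
|\nabla w(t,x)-q_0|\leq C(|t|+|x|)^\alpha\qquad\text{in }Q_1.
\]
\end{lemma}

\begin{proof}
Choose a universal $\rho\in(0,\rho_0]$ with $2^p\rho^\sigma\leq\rho_0$. In particular $\rho^\beta\leq1/2$. Define
\[
r_k:=(1-\delta)^k,\qquad\lambda_k:=|q_0|+r_k,\qquad\tau_k:=\lambda_k^{2-p}\rho^{k\sigma},\qquad\mathcal Q_k:=Q_{\tau_k,\rho^k}.
\]
Since $\lambda_0\geq1$ and $\lambda_{k+1}\geq\lambda_k/2$, we have $\tau_0\leq1$ and $\tau_{k+1}\leq\rho_0\tau_k$. Hence $\tau_k\leq2^{-k}\leq r_k$. We claim that
\begin{equation}\label{eq:induction}
\diam\nabla w(\mathcal Q_k)\leq r_k\qquad\text{for every }k\geq0.
\end{equation}

This is clear for $k=0$. Assume that it holds up to $k$, and let $u(t,x):=w(\tau_kt,\rho^kx)/(\lambda_k\rho^k)$. We check that $u$ is $1$-normalized, with $q=q_0/\lambda_k$ and $r=r_k/\lambda_k$. Condition (1) of Definition~\ref{d:normalized} is \eqref{eq:induction}. Condition (3) follows from \eqref{eq:scaling} and $\tau_k\leq r_k$. For (2), let $\rho^{1-i}\leq|x|<\rho^{-i}$ with $i\geq1$. If $i\leq k$, then $(\tau_kt,\rho^kx)\in\mathcal Q_{k-i}$, where $|\nabla w-q_0|\leq r_{k-i}\leq2^ir_k$. If $i>k$, we use $|\nabla w-q_0|\leq1\leq2^ir_k$. In both cases,
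\[
|\nabla u(t,x)-q|\leq2^ir\leq2r|x|^\beta.
\]
Proposition~\ref{p:decay} now gives \eqref{eq:induction} for $k+1$, because $\rho\leq\rho_0$ and $\tau_{k+1}\leq\rho_0\tau_k$.

Define $\alpha$ by $\rho^{2\alpha}=1-\delta$. Since $\lambda_k\leq3/2$ and $\sigma<2$, we have $\tau_k\geq c\rho^{2k}$. If $(t,x)\in\mathcal Q_k\setminus\mathcal Q_{k+1}$, then $|t|+|x|\geq c\rho^{2k+2}$, and so
\[
|\nabla w(t,x)-q_0|\leq r_k=\rho^{2k\alpha}\leq C(|t|+|x|)^\alpha.
\]
Outside $\mathcal Q_0$ we have $|t|+|x|\geq c$, and the estimate is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $(t_0,x_0)\in Q_{1,1}$. Let $\lambda$ be a large universal multiple of $M$, and set
\[
U(t,x):=\lambda^{-1}u(t_0+\lambda^{2-p}t,x_0+x).
\]
Then $U$ satisfies the hypotheses of Theorem~\ref{t:lip}. So it is continuous in $Q_{1/4,1/2}$, with $|\nabla U|\leq C$ there. As the center was arbitrary, $u$ is Lipschitz in $x$ and $|\nabla u|\leq CM$ in $Q_{1,1}$.

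Take a fixed $\chi\in C_c^\infty(B_{1/2})$ with $\chi=1$ in $B_{3/8}$. The function $\chi U$ satisfies \eqref{eq:weak} in $Q_{1/4}$, with
\[
f(t,x)=\int_{|y|\geq3/8}\frac{J\big(U(t,x)-\chi(y)U(t,y)\big)-J\big(U(t,x)-U(t,y)\big)}{|x-y|^{d+sp}}\dd y.
\]
For $x\in B_{1/4}$, the integrand and its Lipschitz constant in $x$ are bounded by $C(1+|U(t,y)|^{p-1})(1+|y|)^{-d-sp}$. Hence $|f|+|\nabla f|\leq C$ in $Q_{1/4}$.

Apply \eqref{eq:scaling} to $\chi U$, with $\rho=1/4$ and a large universal amplitude. We obtain a Lipschitz solution $w$ in $Q_1$ that satisfies the two gradient bounds in Lemma~\ref{l:iteration}. For some universal $c_2$ and $C_2$,
\[
\nabla w(t,x)=(C_2M)^{-1}\nabla u\big(t_0+c_2M^{2-p}t,\,x_0+x/4\big)\qquad\text{in }Q_1.
\]
If $\nabla u(t_0,x_0)$ exists, Lemma~\ref{l:iteration} gives
\begin{equation}\label{eq:final}
|\nabla u(t,x)-\nabla u(t_0,x_0)|\leq CM\big(M^{p-2}|t-t_0|+|x-x_0|\big)^\alpha
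\end{equation}
for $(t,x)\in Q_{c_2M^{2-p},1/4}(t_0,x_0)$. At the other points of $Q_{1,1}$ with $t\leq t_0$, the quantity in parentheses is at least $c$, and \eqref{eq:final} follows from $|\nabla u|\leq CM$.

Thus \eqref{eq:final} holds for any two points of $Q_{1,1}$ at which $\nabla u$ exists. For each $t$, these points have full measure in $B_1$, by Rademacher's theorem. So the weak gradient of $u(t,\cdot)$ has a H\"older continuous representative, and $u(t,\cdot)\in C^{1,\alpha}(B_1)$. Consequently $\nabla u$ exists at every point of $Q_{1,1}$, and \eqref{eq:final} implies the stated estimate.
\end{proof}

\end{document}
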